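\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\tQ}{\widetilde{\mathcal Q}}
\newcommand{\bQ}{\overline{\mathcal Q}}

\title[Equidimensionality by general position]{Equidimensionality of minuscule convolution fibers by general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split connected reductive group over an arbitrary field. Haines proved that, for a convolution morphism attached to minuscule coweights of $G$, every irreducible component of every fiber attains the semi-smallness bound. We give a short proof. The source of the morphism is a union of affine cells indexed by lattice paths. A general element of $G$ moves any given point into a cell whose path is dominant, and such a cell maps into a single orbit in the affine Grassmannian. The theorem then follows from the elementary lower bound for the dimension of a fiber. We use no closure relations, Weyl group double cosets or local triviality, and we do not assume semi-smallness.
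\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split connected reductive group over a field $k$, and put $\cO=k[\![t]\!]$ and $F=k(\!(t)\!)$. The orbits $\cQ_\lambda$ of $G(\cO)$ on the affine Grassmannian $\cQ=G(F)/G(\cO)$ are indexed by the dominant coweights $\lambda$. A tuple $\mu_\bullet=(\mu_1,\dots,\mu_r)$ of dominant coweights, with sum $|\mu_\bullet|$, determines a \emph{convolution morphism}
$$
m_{\mu_\bullet}:\ \tQ_{\mu_\bullet}=\bQ_{\mu_1}\,\widetilde\times\cdots\widetilde\times\,\bQ_{\mu_r}\longrightarrow \bQ_{|\mu_\bullet|}
$$
(the definitions are recalled in section \ref{notation}). This morphism is semi-small: its fibers over $\cQ_\lambda$ have dimension at most $\langle\rho,|\mu_\bullet|-\lambda\rangle$, where $2\rho$ is the sum of the positive roots. Under the geometric Satake equivalence \cite{MV}, the components attaining this bound count tensor product multiplicities for the dual group.

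In general there can also be smaller components. Haines showed that there are none when each $\mu_i$ is \emph{minuscule}, that is, when it pairs with every root to give $-1$, $0$ or $1$. Our aim is a simpler proof of his result, \cite[Theorems 1.1 and 3.1]{H2}.

\begin{theorem}[Haines; minuscule coweights]\label{thm_A}
Let $\mu_1,\dots,\mu_r$ be dominant and minuscule, and let $y\in\cQ_\lambda\subset\bQ_{|\mu_\bullet|}$. Then all irreducible components of $m_{\mu_\bullet}^{-1}(y)$ are of dimension $\langle\rho,|\mu_\bullet|-\lambda\rangle$.
\end{theorem}

For completeness we also prove its two companions, \cite[Corollary 1.2 and Theorem 1.3]{H2}. The second is the form used in \cite{H2} for the applications to Hecke algebras and saturation. It concerns the open stratum $\cQ_{\mu_\bullet}=\cQ_{\mu_1}\,\widetilde\times\cdots\widetilde\times\,\cQ_{\mu_r}$ of $\tQ_{\mu_\bullet}$.

\begin{cor}[Haines]\label{paving}
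For minuscule $\mu_1,\dots,\mu_r$, the fibers of $m_{\mu_\bullet}$ are paved by affine spaces.
\end{cor}

\begin{theorem}[Haines; sums of minuscule coweights]\label{thm_B}
Let $\mu_1,\dots,\mu_r$ be sums of dominant minuscule coweights, and let $y\in\cQ_\lambda\subset\bQ_{|\mu_\bullet|}$. Then all irreducible components of $m_{\mu_\bullet}^{-1}(y)\cap\cQ_{\mu_\bullet}$ are of dimension $\langle\rho,|\mu_\bullet|-\lambda\rangle$.
\end{theorem}

For ${\rm GL}_n$, Theorem \ref{thm_A} was deduced in \cite{H1} from a theorem of Spaltenstein \cite{Sp}. The general proof in \cite{H2} is an induction on $r$. It cuts the fiber into pieces, some of which are too small, and shows that each small piece lies in the closure of a large one. This requires minimal double coset representatives in the Weyl group, the closure relations among Schubert cells, and the stratified local triviality of convolution morphisms. Fox and Imai \cite[\S5]{FI} follow the same proof in mixed characteristic.

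The simplest earlier proof we know is the reworking of Haines's argument by Fontaine, Kamnitzer and Kuperberg \cite[\S4.1]{FKK}, written for $k=\mathbb C$ and $\lambda=0$; see also \cite[\S3.1]{FK}. They stratify the fiber by dominant paths, and present each stratum as an iterated fibration whose fibers are varieties of triangles. Their key lemma identifies such a variety with an orbit of a parabolic subgroup on a flag variety, and finds its dimension by means of an extremal double coset representative. Their method also labels the components, which we do not do here.

The proof below needs neither the closure argument nor the lemma on triangles and its fibrations, because it never describes the fiber. It uses only the standard cells of the \emph{source} $\tQ_{\mu_\bullet}$, together with the freedom to translate. Putting $y$ in special position gives the upper bound on the dimension. Putting a point of the fiber in general position places it in a cell of dimension $\langle\rho,|\mu_\bullet|+\lambda\rangle$ which maps entirely into $\cQ_\lambda$. Since $\dim\cQ_\lambda=\langle2\rho,\lambda\rangle$, subtraction gives the lower bound.

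The ingredients are known. The cells, and the special role of dominant paths, appear in the work of Ng\^o and Polo \cite{NP}; see also \cite{GL} and \cite[\S2.2]{BGL}. The upper bound is a standard semi-smallness argument (compare \cite[\S9]{NP} and \cite[\S4]{MV}), and for a single point our Lemma \ref{general} amounts to \cite[Lemme 2.2]{NP}. In type $A$, translation into an open piece also occurs as a step in the inductive study of Spaltenstein varieties \cite[\S2]{BO}. What we have not seen elsewhere is the proof of the lower bound, in which one general translation treats all $r$ factors at once. The arguments for Corollary \ref{paving} and Theorem \ref{thm_B} are adapted from \cite{H2}.

\section{Preliminaries and notation}\label{notation}

\subsection{General notation}

Being of pure dimension $d$ is unaffected by extension of the ground field. We may therefore assume that $k$ is algebraically closed and that $y$ is a $k$-point. Varieties are reduced, possibly reducible, and identified with their sets of $k$-points.

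Choose opposite Borel subgroups $B=TU$ and $B^-=TU^-$, the roots in $U$ being the positive ones. Let $W$ be the Weyl group and $w_0$ its longest element, so that $w_0\rho=-\rho$. Put $K=G(\cO)$, and let $e_0\in\cQ$ be the base point. For a coweight $\nu\in X_*(T)$ put
$$
t_\nu=\nu(t),\qquad e_\nu=t_\nu e_0,\qquad S_\nu=U(F)e_\nu ,
$$
and for dominant $\nu$ put $\cQ_\nu=Ke_\nu$. This orbit contains $e_{w\nu}$ for all $w\in W$. Conjugation by $t_\nu$ multiplies the coordinate on the root subgroup $U_\alpha(F)$ by $t^{\langle\alpha,\nu\rangle}$. Hence
\begin{equation}\label{eq:dominant}
t_\nu\,U(\cO)\,t_\nu^{-1}\subset U(\cO)\quad\text{and}\quad B^-(\cO)\,e_\nu=\{e_\nu\}\qquad\text{if $\nu$ is dominant.}
\end{equation}

The projective variety $\tQ_{\mu_\bullet}$ consists of the chains $(L_1,\dots,L_r)\in\cQ^r$ satisfying the following condition for each $i$, with $L_0=e_0$: if $L_{i-1}=ge_0$ with $g\in G(F)$, then $g^{-1}L_i\in\bQ_{\mu_i}$. The choice of $g$ does not matter. Requiring $g^{-1}L_i\in\cQ_{\mu_i}$ defines the open subset $\cQ_{\mu_\bullet}$. The morphism $m_{\mu_\bullet}$ sends a chain to $L_r$. It is $K$-equivariant, with image $\bQ_{|\mu_\bullet|}$.

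\subsection{Review of standard facts}

We use the following four facts.

\smallskip
\noindent\textbf{(A)} \emph{The Cartan and Iwasawa decompositions} (see \cite[\S\S1--2]{NP}). The set $\cQ$ is the disjoint union of the $\cQ_\nu$ for $\nu$ dominant, and also the disjoint union of the $S_\nu$ for $\nu\in X_*(T)$. Each $\cQ_\nu$ is a locally closed subvariety of dimension $\langle2\rho,\nu\rangle$.

\smallskip
\noindent\textbf{(B)} \emph{The big cell} \cite[\S28.5]{Hu}. Multiplication $U\times B^-\to G$ is an open immersion.

\smallskip
\noindent\textbf{(C)} \emph{The Bruhat decomposition of a minuscule orbit} (see \cite[\S6]{NP}). Let $\mu$ be dominant and minuscule. Then $\bQ_\mu=\cQ_\mu=Ge_\mu$ is the flag variety $G/P$, where the roots of $P$ are those with $\langle\alpha,\mu\rangle\le0$. It is therefore the disjoint union of the Schubert cells $Ue_\xi$ for $\xi\in W\mu$, and $u\mapsto ue_\xi$ is an isomorphism onto $Ue_\xi$ from the affine space
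$$
N_\xi=\prod_{\alpha>0,\ \langle\alpha,\xi\rangle=1}U_\alpha\ \subset\ U.
$$

\smallskip
\noindent\textbf{(D)} \emph{Dimensions of fibers} \cite[\S4.1]{Hu}. Let $f:A\to Y$ be a morphism of varieties, with $A$ irreducible. Then $\dim\overline{f(A)}\le\dim A$, and each irreducible component of a non-empty fiber has dimension at least $\dim A-\dim\overline{f(A)}$. In particular $\dim\overline{f(A)}=\dim A$ if $f$ is injective.

\smallskip
In (C), let $a$ and $b$ be the numbers of positive roots taking the values $1$ and $-1$ on $\xi$. Then $a-b=\langle2\rho,\xi\rangle$. The sum $a+b$ is the number of all roots taking the value $1$ on $\xi$. It is thus the same for $\xi$ as for $\mu$, and equals $\langle2\rho,\mu\rangle$. Therefore
\begin{equation}\label{eq:dimN}
\dim N_\xi=a=\langle\rho,\mu+\xi\rangle .
\end{equation}

\section{Equidimensionality for minuscule coweights}

\subsection{Proof of the main theorem}

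Throughout this section the $\mu_i$ are dominant and minuscule, and we write $m=m_{\mu_\bullet}$. We first write down the cells of $\tQ_{\mu_\bullet}$, and then show that any point can be moved into a dominant one.

A \emph{path} is a sequence of coweights $\nu_\bullet=(\nu_0=0,\nu_1,\dots,\nu_r)$ whose steps $\xi_i=\nu_i-\nu_{i-1}$ lie in $W\mu_i$. It is \emph{dominant} if all the $\nu_i$ are dominant. There are finitely many paths. To each we attach the affine space $A_{\nu_\bullet}=N_{\xi_1}\times\cdots\times N_{\xi_r}$ and the morphism
$$
\phi_{\nu_\bullet}:A_{\nu_\bullet}\to\tQ_{\mu_\bullet},\qquad
(u_1,\dots,u_r)\mapsto\bigl(u_1t_{\xi_1}\cdots u_it_{\xi_i}e_0\bigr)_{1\le i\le r}.
$$
We call its image the \emph{cell} of $\nu_\bullet$. By \eqref{eq:dimN},
\begin{equation}\label{eq:dimA}
\dim A_{\nu_\bullet}=\langle\rho,|\mu_\bullet|+\nu_r\rangle .
\end{equation}

\begin{lemma}\label{cells}
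The morphisms $\phi_{\nu_\bullet}$ are injective, and the cells partition $\tQ_{\mu_\bullet}$. For $(L_1,\dots,L_r)$ in the cell of $\nu_\bullet$, we have
\begin{enumerate}
\item[(1)] $L_i\in S_{\nu_i}$ for all $i$;
\item[(2)] $L_r\in\cQ_{\nu_r}$, provided that $\nu_\bullet$ is dominant.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a chain in $\tQ_{\mu_\bullet}$. Once we have written $L_{i-1}=ge_0$ with $g=u_1t_{\xi_1}\cdots u_{i-1}t_{\xi_{i-1}}$, fact (C) gives unique $\xi_i\in W\mu_i$ and $u_i\in N_{\xi_i}$ with $g^{-1}L_i=u_it_{\xi_i}e_0$. Doing this for $i=1,\dots,r$ proves the first sentence. Moving the torus elements to the right gives
$$
L_i=v_1\cdots v_i\,e_{\nu_i},\qquad\text{where}\quad v_j=t_{\nu_{j-1}}u_j\,t_{\nu_{j-1}}^{-1}\in U(F).
$$
This proves (1). If the path is dominant, then every $v_j$ lies in $U(\cO)\subset K$ by \eqref{eq:dominant}, which proves (2).
\end{proof}

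\begin{lemma}[General position]\label{general}
Let $L_i\in\cQ_{\nu_i}$ for $1\le i\le r$, with each $\nu_i$ dominant. Then there is an element $g\in G(k)$ such that $gL_i\in S_{\nu_i}$ for all $i$.
\end{lemma}

\begin{proof}
Write $L_i=h_ie_{\nu_i}$ with $h_i\in K$, and let $\bar h_i\in G(k)$ be the reduction of $h_i$ modulo $t$. Since $G$ is irreducible, the non-empty open sets $UB^-\bar h_i^{-1}$ have a common point $g$. The morphism $gh_i:{\rm Spec}\,\cO\to G$ sends the closed point into the open set $UB^-$, so it factors through that set. Thus $gh_i\in U(\cO)B^-(\cO)$ by (B), and $gL_i\in U(\cO)e_{\nu_i}\subset S_{\nu_i}$ by \eqref{eq:dominant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
Put $d=\langle\rho,|\mu_\bullet|-\lambda\rangle$, and let $C$ be an irreducible component of $m^{-1}(y)$. As $m$ is $K$-equivariant, we are free to translate $C$ and $y$ together by an element of $K$.

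\smallskip
\emph{The upper bound.} Translate so that $y=e_{w_0\lambda}\in S_{w_0\lambda}$. By Lemma \ref{cells}(1) and the disjointness of the $S_\nu$, the fiber is covered by the cells of the finitely many paths ending at $w_0\lambda$. By \eqref{eq:dimA} we get
$$
\dim C\le\langle\rho,|\mu_\bullet|+w_0\lambda\rangle=d.
$$

\emph{The lower bound.} Choose a point $x=(L_1,\dots,L_r)$ of $C$ lying on no other component of the fiber. Define dominant coweights $\nu_i$ by $L_i\in\cQ_{\nu_i}$, so that $\nu_0=0$ and $\nu_r=\lambda$. By Lemma \ref{general}, we may translate $C$, $x$ and $y$ so that $L_i\in S_{\nu_i}$ for all $i$. The point $x$ lies in some cell, and by Lemma \ref{cells}(1) the path of that cell must be $\nu_\bullet$. Write $\phi=\phi_{\nu_\bullet}$ and $x=\phi(a)$.

Since this path is dominant, Lemma \ref{cells}(2) shows that $m\circ\phi$ is a morphism $A_{\nu_\bullet}\to\cQ_\lambda$. Let $Z$ be an irreducible component, containing $a$, of its fiber over $y$. By (D), \eqref{eq:dimA} and (A),
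$$
\dim Z\ \ge\ \dim A_{\nu_\bullet}-\dim\cQ_\lambda\ =\ \langle\rho,|\mu_\bullet|+\lambda\rangle-\langle2\rho,\lambda\rangle\ =\ d .
$$
Now $\phi(Z)$ is an irreducible subset of $m^{-1}(y)$ containing $x$, so it lies in $C$. As $\phi$ is injective, $\dim C\ge\dim Z\ge d$.
\end{proof}

\begin{Remark}
For $G={\rm PGL}_2$ and non-zero $\mu_i$, a point of $\tQ_{\mu_\bullet}$ is a walk of length $r$ from $e_0$ in the Bruhat--Tits tree. The $S_\nu$ are the level sets of the height function attached to an end of the tree, and the path of a walk is its sequence of heights. Lemma \ref{general} says that the ray from $e_0$ to a general end leaves the walk at once. Along the walk, height is then the same as distance from $e_0$, so it is never negative.
\end{Remark}

\begin{Remark}
The minuscule hypothesis enters only through (C) and \eqref{eq:dimN}. The essential point is that every step of a chain has the form $ut_\xi$ with $\xi\in W\mu_i$ and with $u$ free of poles. For other coweights this fails, and so can the theorem \cite[Remark 4.3]{H2}.
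\end{Remark}

\subsection{Paving by affine spaces}

A \emph{paving by affine spaces} is a finite filtration by closed subvarieties whose successive differences are disjoint unions of affine spaces. The following argument works over any field over which $y$ is rational.

\begin{proof}[Proof of Corollary \ref{paving}]
We allow any $y\in\cQ$, so that the fiber may be empty, and use induction on $r$. The case $r=1$ is clear. Translate so that $y=e_\nu$ with $-\nu$ dominant; then $U$ fixes $y$. For $\xi\in W\mu_1$, the part of $m^{-1}(y)$ on which $L_1\in Ue_\xi$ is isomorphic, by (C), to
$$
N_\xi\times m_{(\mu_2,\dots,\mu_r)}^{-1}(e_{\nu-\xi}),
$$
a pair $(u,L'_\bullet)$ corresponding to the chain $(ue_\xi,\,ut_\xi L'_\bullet)$. Each of these parts is paved, by induction. List the Schubert cells $Ue_\xi$ in order of increasing dimension, so that every initial union is closed. The pavings of the parts, taken in this order, form a paving of $m^{-1}(y)$.
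\end{proof}

\section{Equidimensionality for sums of minuscules}

We finish with the passage to sums of minuscule coweights. The idea of subdividing each step of a chain is that of Haines's ``pulling apart'' lemma \cite[Lemma 4.2]{H2}.

\begin{proof}[Proof of Theorem \ref{thm_B}]
Write $\mu_i=\sum_j\mu_{ij}$ with each $\mu_{ij}$ dominant and minuscule, and let $\mu_{\bullet\bullet}$ be the concatenation of the blocks $\mu_{1\bullet},\dots,\mu_{r\bullet}$. Keeping only the last member of each block of a chain defines a proper morphism
$$
\eta:\tQ_{\mu_{\bullet\bullet}}\to\tQ_{\mu_\bullet},\qquad m_{\mu_\bullet}\circ\eta=m_{\mu_{\bullet\bullet}}.
$$
Its fiber over a point of $\cQ_{\mu_\bullet}$ is isomorphic to $\prod_i m_{\mu_{i\bullet}}^{-1}(e_{\mu_i})$. The $i$-th factor contains the chain $(e_{\mu_{i1}},e_{\mu_{i1}+\mu_{i2}},\dots,e_{\mu_i})$, and it is finite by Theorem \ref{thm_A}.

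Put $Y=m_{\mu_\bullet}^{-1}(y)\cap\cQ_{\mu_\bullet}$. Then $\eta^{-1}(Y)\to Y$ is proper with finite non-empty fibers. Each irreducible component of $Y$ is therefore the image of a component of $\eta^{-1}(Y)$ of the same dimension. But $\eta^{-1}(Y)$ is open in $m_{\mu_{\bullet\bullet}}^{-1}(y)$, so by Theorem \ref{thm_A} all its components have dimension $\langle\rho,|\mu_\bullet|-\lambda\rangle$.
\end{proof}

\end{document}
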